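\documentclass[leqno,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Uniqueness for quasilinear equations]{The uniqueness problem for quasilinear equations with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the problem
$$(-\Delta)^su+|\n u|^p=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,$$
has only one nonnegative weak solution. For $\frac12<s<1$, uniqueness holds for all nonnegative $f\in L^m(\Omega)$ if and only if $p<2s$ and $m\ge \frac{N}{p'(2s-1)}$. In particular, it holds for all $L^1$ data if and only if $p\le \frac N{N-2s+1}$. For $s=1$ the answer is different: uniqueness holds if and only if $p\le2$, whatever the value of $m\ge 1$. This answers a question of Abdellaoui, Ochoa and Peral in both the nonlocal and the local case. For $s<1$ and $p\ge2s$, including $p=2s$, every nontrivial smooth datum $f\ge0$ admits uncountably many bounded nonnegative solutions.
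\end{abstract}
\maketitle

\section{Introduction}

This article deals with the uniqueness of nonnegative solutions of the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}(-\Delta)^su+|\n u|^p=f&\text{in }\Omega,\\ u=0&\text{in }\R^N\setminus\Omega,\end{cases}
\end{equation}
where $\Omega$ is a smooth bounded domain of $\R^N$, $N\ge2$, $s\in(\frac12,1]$, $p>1$ and $0\le f\in L^1(\Omega)$. This is the Hamilton--Jacobi equation for a $2s$-stable process which is steered by a drift $b$, at running cost $f+c|b|^{p'}$, until it leaves $\Omega$.

Abdellaoui, Ochoa and Peral \cite{AOP} proved that for $p<2s$ there is a maximal solution in $W^{1,p}_0(\Omega)$ for every such $f$. They left its uniqueness as an open problem. They also pointed out that the problem was open for the Laplacian, apart from the cases $p<\frac N{N-1}$ and $p=2$; see \cite[Section 3.2]{AOP}. The question has to be asked for nonnegative solutions. Indeed, it is classical that for $s=1$ and $\frac N{N-1}<p<2$ the negative function $c(1-|x|^{-(2-p)/(p-1)})$, with a suitable $c>0$, solves \eqref{P} in the unit ball with $f=0$.

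We say that \emph{uniqueness holds in $L^m$} if \eqref{P} has at most one nonnegative weak solution (Definition \ref{def}) for every nonnegative $f\in L^m(\Omega)$. Set
$$p_*=\frac N{N-2s+1},\qquad m_*=\frac N{p'(2s-1)},$$
so that $m_*\le1$ if and only if $p\le p_*$. Our main results cover every $p>1$ and every $m\in[1,\infty]$.

\begin{theorem}\label{A}
Let $\frac12<s<1$. Uniqueness holds in $L^m$ if and only if $p<2s$ and $m\ge m_*$. In particular, it holds in $L^1$ if and only if $p\le p_*$.
\end{theorem}

\begin{theorem}\label{B}
Let $s=1$. Uniqueness holds in $L^m$ if and only if $p\le2$.
\end{theorem}

Thus the nonlocal problem departs from the local one in two ways.
\begin{itemize}
\item If $s<1$ and $p_*<p<2s$, a datum with a single singular point can have two nonnegative solutions (Theorem \ref{walls}). The maximal solution of \cite{AOP} is then not the limit of the solutions with truncated data. Our datum is very large on thin concentric walls. A continuous path must pay for crossing them, whereas a jump process can leap over them.
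\item If $s<1$, uniqueness fails at the natural growth $p=2s$ for every smooth $f\gneqq0$, even among bounded nonnegative solutions (Theorem \ref{cantor}). For $s=1$ this happens only when $p>2$.
\end{itemize}

In the local case, existence is known for $L^1$ data if $p\le2$ \cite{BGO}, and for Lipschitz data and all $p$ \cite{PPL}. Comparison principles were proved by Alaa and Pierre \cite{AlP} in the subcritical range, by Barles and Murat \cite{BM} for bounded solutions, and by Barles and Porretta \cite{BP} and Leonori and Porretta \cite{LP} for unbounded ones. The last two works require a suitable power of the solution to have finite energy, which corresponds to data in $L^{N/p'}$ \cite{GMP}. Theorem \ref{B} shows that no such restriction is needed for nonnegative solutions. For $p>2$, the cusp $|x|^{(p-2)/(p-1)}$ is a known source of non uniqueness \cite{DP}. So the main new assertion of Theorem \ref{B} is uniqueness in $L^1$ for $\frac N{N-1}\le p<2$.

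In the nonlocal case, Chen and V\'eron \cite{CV} proved existence for $p<p_*$. Uniqueness in that range follows from the comparison principle of Abdellaoui and Peral \cite{AP}. For continuous data, uniqueness among viscosity solutions is treated in \cite{AOP}. We know of no earlier result which decides uniqueness in $L^1$ for any $p\ge p_*$.

Section \ref{S2} collects the tools. In Section \ref{S3} we prove the uniqueness part of Theorem \ref{A}, where the delicate case is $p=p_*$, $m=1$. Section \ref{S4} contains the counterexamples, and Section \ref{S5} the uniqueness part of Theorem \ref{B}. We end with some open problems.

\subsection{Basic notation}
We write $L=(-\Delta)^s$ for the operator with symbol $|\xi|^{2s}$, and $P_t$ for the kernel of $e^{-tL}$. If $s<1$, then $\Gamma=\int_0^\infty P_t\,dt=c|x|^{2s-N}$, and we note that $p_*<2s$. The Green function and the Green operator of $L$ in $\Omega$ are $G$ and $\G$, and $\varphi=\G1$. Functions on $\Omega$ are extended by zero. We put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $T_ku=\min(u,k)$. The total variation of a measure $\mu$ on $\R^N$ is $\|\mu\|$. Finally, $C_{\alpha,r}$ is the capacity associated with the Bessel potential space $H^{\alpha,r}(\R^N)$.

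\section{Preliminaries and auxiliary results}\label{S2}

We use the following linear facts; see \cite{CV,RS,AP} for $s<1$ and \cite{GT} for $s=1$.
\begin{itemize}
\item $G$ is symmetric and nonnegative, and $G(x,y)\le\Gamma(x-y)$ if $s<1$.
\item $\G$ maps $L^\infty(\Omega)$ into $C(\R^N)$, and it is compact from $L^1(\Omega)$ into $W^{1,r}_0(\Omega)$ for $r<p_*$.
\item For bounded $u$, $Lu\in L^r_{loc}$ implies $u\in H^{2s,r}_{loc}$ if $1<r<\infty$, and $Lu\in C^\alpha_{loc}$ implies $u\in C^{2s+\alpha}_{loc}$ for noninteger exponents, with the corresponding estimates.
\end{itemize}
Let $\X=\G(L^1(\Omega))$. If $u=\G g$, then $Lu=g$ in $\Omega$.

\begin{definition}\label{def}
A (weak) solution of \eqref{P} is a function $u\in\X\cap W^{1,p}_0(\Omega)$ such that $Lu+|\n u|^p=f$ a.e.\ in $\Omega$. Subsolutions and supersolutions are defined with $\le$ and $\ge$.
\end{definition}

For functions in $W^{1,p}_0(\Omega)$ this is the notion used in \cite{CV,AOP}.

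\subsection{Maximum principles}

\begin{lemma}\label{GN}
Let $Z\in L^1(\R^N)$ vanish outside a ball $B$.

(i) If $LZ\le g$ in $\mathcal D'(\R^N)$ with $g\in L^1(\R^N)$, then $\int g\ge0$ and $\|LZ\|\le2\int g_+$.

(ii) If $\|LZ\|<\infty$, then, with $C=C(N,s,r,B)$,
\begin{align}
\|\n Z\|_r&\le C\|LZ\|&&\text{for }1\le r<p_*,\label{gn1}\\
\|\n Z\|_r^r&\le C\|Z\|_\infty^{r-1}\|LZ\|&&\text{for }1<r<2s.\label{gn2}
\end{align}
\end{lemma}

\begin{proof}
(i) Test the nonnegative measure $g-LZ$ with cutoffs $\chi(x/R)$ and let $R\to\infty$. This shows that its mass is $\int g$. Hence $\|LZ\|\le\int(|g|+g)$.

(ii) For $T$ large we have $\|P_T*Z\|_{L^1(B)}\le\frac12\|Z\|_1$, while $\|Z-P_T*Z\|_1\le T\|LZ\|$. So $\|Z\|_1\le C\|LZ\|$, and $\n P_1*Z$ satisfies both bounds. The remainder is $\int_0^1\n P_t*LZ\,dt$. The $L^r$ norm of the integrand is at most $Ct^{-(1+N/r')/(2s)}\|LZ\|$, which gives \eqref{gn1}. Its $L^1$ norm is at most $Ct^{-1/(2s)}\|LZ\|$, and its $L^\infty$ norm is at most $Ct^{-1-1/(2s)}\|Z\|_\infty$. Interpolation gives \eqref{gn2}, because $\frac1{2s}+\frac1{r'}<1$.
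\end{proof}

We call $z$ \emph{admissible} if $z=\G g-W$ with $g\in L^1(\Omega)$, where either $W=0$, or $s<1$ and $W=\Gamma*h\ge0$ with $h\in L^1(\R^N)$. Then $z\le0$ outside $\Omega$ and $Lz\in L^1(\Omega)$.

\begin{lemma}\label{kato}
If $z$ is admissible and $k\ge0$, then
$$\int_{\{z>k\}}Lz\ge0,\qquad\|L(z-k)_+\|\le2\int_{\{z>k\}}(Lz)_+.$$
\end{lemma}

\begin{proof}
Approximate $g$ by functions in $C_c^\infty(\Omega)$ and mollify $W$. This gives bounded continuous functions $z_n$, smooth in $\Omega$ and nonpositive outside, with $z_n\to z$ and $Lz_n\to Lz$ in $L^1(\Omega)$. Let $\Phi$ be smooth and convex, with $0\le\Phi'\le1$ and $\Phi=0$ on a neighborhood of $(-\infty,k]$. Then $\Phi(z_n)\in C_c^\infty(\Omega)$, and $L\Phi(z_n)\le\one_\Omega\Phi'(z_n)Lz_n$ pointwise in $\R^N$. Let $n\to\infty$ and then $\Phi'\to\one_{(k,\infty)}$. We get $L(z-k)_+\le\one_{\{z>k\}}Lz$ in $\mathcal D'(\R^N)$, and Lemma \ref{GN}(i) applies.
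\end{proof}

\begin{lemma}\label{MP}
An admissible function $z$ is nonpositive in each of the following cases.

(a) $Lz\le B|\n z|$ in $\Omega$, with $0\le B\in L^a(\Omega)$ and $a>\frac N{2s-1}$.

(b) $p<2s$, $z$ is bounded above, $\n z\in L^p(\Omega)$, and $Lz\le A|\n z|^p$ in $\Omega$ for a constant $A>0$.
\end{lemma}

\begin{proof}
Suppose that $M=\operatorname{ess\,sup}z\in(0,\infty]$. For $0\le k<M$ let $Z=(z-k)_+$, so that $\n Z\not\equiv0$. In case (a) we have $a'<p_*$, and Lemma \ref{kato} and \eqref{gn1} give
$$\|\n Z\|_{a'}\le C\|B\one_{\{z>k,\n z\ne0\}}\|_a\|\n Z\|_{a'}.$$
In case (b), \eqref{gn2} gives $\|\n Z\|_p^p\le CA(M-k)^{p-1}\|\n Z\|_p^p$. Both are impossible as $k\uparrow M$.
\end{proof}

We combine this with a standard convexity argument (see for instance \cite{LP}). Let $v$ be a subsolution, $u$ a supersolution, $0<\lambda<1$ and $z=\lambda v-u$. Then $|\n u|^p\le\lambda|\n v|^p+(1-\lambda)^{1-p}|\n z|^p$. Since $f\ge0$,
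\begin{equation}\label{conv}
Lz\le(1-\lambda)^{1-p}|\n z|^p\quad\text{in }\Omega.
\end{equation}

\subsection{Approximating problems}
Fix $p_0\in(1,\min(p,p_*))$ and put
$$H_n(\xi)=|\xi|^p(1+|\xi|^2/n^2)^{(p_0-p)/2}.$$
Then $H_n(\xi)\uparrow|\xi|^p$, $H_n(\xi)\le C_n|\xi|^{p_0}$ and, uniformly in $n$,
\begin{equation}\label{H}
|\xi||DH_n(\xi)|\le pH_n(\xi),\qquad H_n(\xi)\ge c|\xi|^{p_0}\ \text{ for }|\xi|\ge1.
\end{equation}
Suppose that $0\le u\in\X$ solves $Lu+H(\n u)=f$, where $H\ge0$ and $H(0)=0$. By Lemma \ref{kato},
\begin{equation}\label{basic}
u\le\G f,\qquad\int_{\{u>k\}}H(\n u)\le\int_{\{u>k\}}f,\qquad\|L(u-k)_+\|\le2\|f\|_1\quad(k\ge0).
\end{equation}
For $H=\min(H_n,j)$ a solution exists by Schauder's theorem, and it is nonnegative by Lemma \ref{MP}(a). We can let $j\to\infty$, using \eqref{basic} and the compactness of $\G:L^1\to W^{1,p_0}_0$. Thus $Lu+H_n(\n u)=f$ has a nonnegative solution in $\X$.

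Part (i) of the next result and the existence of $\overline u$ are essentially contained in \cite{AOP}.

\begin{proposition}\label{ex}
Let $p<2s$ and $0\le f\in L^1(\Omega)$.

(i) Let $0\le f_n\to f$ in $L^1$, and let $0\le u_n\in\X$ solve $Lu_n+H_n(\n u_n)=f_n$. Then a subsequence converges in $W^{1,1}_0$ to a solution of \eqref{P}. The same is true with $|\xi|^p$ in place of $H_n$, and then the convergence holds in $W^{1,p}_0$.

(ii) There is a solution $\overline u\ge0$ lying above all subsolutions.

(iii) If $f$ is bounded, the nonnegative solution is unique. In general, the nonnegative solutions with data $T_nf$ increase to the smallest nonnegative solution $\underline u$.
\end{proposition}

\begin{proof}
(i) By \eqref{basic}, $Lu_n$ is bounded in $L^1(\Omega)$. So we may assume that $u_n\to u$ in $W^{1,1}_0$ and $\n u_n\to\n u$ a.e. By \eqref{basic} and \eqref{gn2}, $\n T_ku_n$ is bounded in $L^r$ for $p<r<2s$. The inequality
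$$\int_EH_n(\n u_n)\le\int_E|\n T_ku_n|^p+\int_{\{u_n>k\}}f_n$$
then shows that the gradient terms are equi-integrable, and Vitali's theorem applies. The proof for $|\xi|^p$ is the same.

(ii) Take $f_n=f$ in (i). A subsolution $v$ satisfies $L(v-u_n)\le C_n(|\n v|+|\n u_n|)^{p_0-1}|\n(v-u_n)|$. Hence $v\le u_n$ by Lemma \ref{MP}(a).

(iii) By \eqref{conv} and Lemma \ref{MP}(b), a bounded subsolution lies below every nonnegative supersolution. Nonnegative solutions with bounded data are bounded. Both claims follow, the second with the help of (i).
\end{proof}

\subsection{Smooth data}
The next proof uses Bernstein's method; see \cite{PPL}, and \cite{BT} for a nonlocal version.

\begin{proposition}\label{smooth}
Let $p>1$ and $0\le f\in C^\infty(\overline\Omega)$. Let $K\subset\Omega$ be compact, possibly empty, with $C_{2s-1,p'}(K)=0$ and $D=\Omega\setminus K$ connected. Then \eqref{P} has a solution $u_K\in C^2(D)$ with $0\le u_K\le w\le\G f$, where $w$ belongs to the closure of $C_c^\infty(D)$ in $H^s(\R^N)$.
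\end{proposition}

\begin{proof}
Exhaust $D$ by smooth domains $\Omega_n\Subset D$, with Green operators $\G_n$. Let $u_n\ge0$ solve $Lu_n+H_n(\n u_n)=f$ in $\Omega_n$ with zero exterior data. Then $u_n\le\G_nf\le\G f$. The sequence $\G_nf$ is increasing and bounded in $H^s$, and we call its limit $w$. As $p_0<p_*$, iteration of the interior estimates shows that $\n u_n$ is locally bounded in $\Omega_n$, and then that $u_n\in C^{1+2s+\e}_{loc}(\Omega_n)$ for some $\e>0$.

\textbf{Step 1: a uniform gradient bound.} We drop the index $n$. Take a ball $B\Subset\Omega_n$ of radius at most $1$, and let $a=1/(p_0-1)\ge1$. Let $x_0$ maximize $\operatorname{dist}(x,\partial B)^a|\n u(x)|$ in $B$. Put $r=\frac12\operatorname{dist}(x_0,\partial B)$ and $M=|\n u(x_0)|$, so that $|\n u|\le2^aM$ in $B_r(x_0)$. We claim that $r^aM\le C$, and we may assume $rM\ge1$.

Let $U=\chi(u-u(x_0))$, where $\chi$ is a standard cutoff supported in $B_r(x_0)$ and equal to $1$ on $B_{3r/4}(x_0)$. Then $|\n U|\le C_1M$ in $\R^N$. In $B_{r/2}(x_0)$ we have $LU+H(\n U)=\tilde f$, with $|\tilde f|\le Cr^{-2}$ and $|\n\tilde f|\le Cr^{-3}$. Let $0\le\zeta\le1$ be a standard cutoff supported in $B_{r/2}(x_0)$ with $\zeta(x_0)=1$. The function $|\n U|^2+C_1^2M^2\zeta$ attains its maximum at a point $x_1\in B_{r/2}(x_0)$ with $|\n U(x_1)|\ge M$.

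At $x_1$ set $h=H(\n U)$ and $Q=2\n U\cdot L\n U-L|\n U|^2$. Differentiating the equation, and using the maximality of $x_1$ and \eqref{H}, we get
$$Q\le2\n U\cdot\n\tilde f+C_1^2M^2\big(DH(\n U)\cdot\n\zeta+L\zeta\big)\le C(M^2r^{-2}+hMr^{-1}).$$
Moreover $|LU(x_1)|\le C(Q^{1/2}+1)$. For $s=1$ this holds because $Q=2|D^2U|^2$. For $s<1$ we have $Q=c\int|\n U(x_1+y)-\n U(x_1)|^2|y|^{-N-2s}dy$, and we apply the Cauchy--Schwarz inequality to
$$|LU(x_1)|\le C\int_{B_1}|\n U(x_1+y)-\n U(x_1)|\,|y|^{1-N-2s}dy+C\|U\|_\infty.$$
Since $h=\tilde f-LU$, it follows that $h\le CM/r$. As $h\ge cM^{p_0}$, the claim is proved.

\textbf{Step 2: passage to the limit.} By Step 1 and interior regularity, a subsequence converges in $C^2_{loc}(D)$ to a function $u$ with $Lu=g:=f-|\n u|^p$ in $D$. We have $|K|=0$. By \eqref{H}, \eqref{basic} and Fatou's lemma, $u_n$ is bounded in $W^{1,p_0}(\R^N)$ and $u\in W^{1,p}_0(\Omega)$.

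There are smooth functions $0\le\zeta_j\le1$, equal to $1$ near $K$, with $\zeta_j\to0$ in $H^{2s-1,p'}$ \cite[Section 3.3]{AH}. For $\psi\in C_c^\infty(\Omega)$,
$$|\langle Lu,\psi\zeta_j\rangle|\le C\|\n u\|_p\|\psi\zeta_j\|_{H^{2s-1,p'}}\to0.$$
Hence $Lu=g$ in $\mathcal D'(\Omega)$. Finally, mollifying $u_n$ shows that $\int u_n\psi=\int\G\psi\,d(Lu_n)$. Since $\|Lu_n\|\le2\|f\|_1$ and $\G\psi$ is continuous and vanishes outside $\Omega$, we obtain $\int u\psi=\int g\,\G\psi$. Thus $u=\G g$.
\end{proof}

\begin{remark}
The case $K=\emptyset$ contradicts the non existence theorem for large $p$ stated in \cite[Section 2]{AOP}. The proof given there needs $|\n u|^{p-1}\in L^a$ for some $a>\frac N{2s-1}$, whereas $u\in W^{1,p}_0$ only gives $a=p'$. We make no use of that theorem.
\end{remark}

\subsection{The adjoint problem}
In the two hardest cases we test with a solution of the adjoint linearized equation, as in Evans' method \cite{E}.

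\begin{lemma}\label{adj}
Let $u\ge0$ solve \eqref{P}, and assume that $b=p|\n u|^{p-2}\n u\in L^a(\Omega)$ with $a>\frac N{2s-1}$. There is $0\le\rho\in L^\infty(\Omega)$ such that
\begin{equation}\label{ad1}
\int_\Omega\rho\,(Lw+b\cdot\n w)=\int_\Omega w\qquad\text{for all }w\in\X.
\end{equation}
If $s<1$, then \eqref{ad1} holds with $\le$ for $w=\Gamma*h\ge0$, $h\in L^1(\R^N)$. Moreover,
\begin{equation}\label{ad2}
\int\rho\big(f+(p-1)|\n u|^p\big)=\int u,\qquad\int\rho\le C+C\|u\|_1^{1/p'}\Big(\int\rho|\n\varphi|^p\Big)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\mathcal Tg=g+b\cdot\n\G g$ is a compact perturbation of the identity in $L^1(\Omega)$. It is injective by Lemma \ref{MP}(a), hence invertible. Let $\rho$ represent the functional $g\mapsto\int\G\mathcal T^{-1}g$, which is positive by the same lemma. If $w=\Gamma*h\ge0$, that lemma also gives $\G\mathcal T^{-1}(h+b\cdot\n w)\le w$, whence the inequality. For \eqref{ad2}, take $w=u$ and $w=\varphi$ and use H\"older's inequality.
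\end{proof}

\section{Uniqueness results for $s<1$}\label{S3}

In this section $s<1$, and we prove the ``if'' part of Theorem \ref{A}.

\subsection{The cases $p<p_*$ and $m>1$}
If $p<p_*$, Lemma \ref{MP}(a) applies to the difference of two solutions, with $a=p'$. This is the known case.

\begin{theorem}\label{Um}
Let $p<2s$, $m>1$, $m\ge m_*$ and $0\le f\in L^m(\Omega)$. If $v$ is a subsolution and $u\ge0$ is a supersolution, then $v\le u$.
\end{theorem}

\begin{proof}
We may assume $m<\infty$. We remove the unbounded part of $f$ with a Riesz potential, constructed as in \cite{HMV}. Fix $\lambda\in(0,1)$, and let $A=2^{p-1}(1-\lambda)^{1-p}$ and $g_n=f-T_nf$. Since $m>1$ and $m\ge m_*$, the Hardy--Littlewood--Sobolev inequality shows that $h\mapsto|\n\Gamma|*h$ is bounded from $L^m(\Omega)$ to $L^{pm}(\Omega)$. For large $n$, monotone iteration starting from $0$ therefore gives $h_n\ge0$ with
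$$h_n=g_n+A\one_\Omega(|\n\Gamma|*h_n)^p,\qquad\|h_n\|_m\le2\|g_n\|_m.$$
Put $W_n=\Gamma*h_n$ and $z=\lambda v-u-W_n$. Then $z\le\G f-\Gamma*g_n\le\G T_nf$, so $z$ is bounded above. By \eqref{conv},
$$Lz\le(1-\lambda)^{1-p}|\n z+\n W_n|^p-A|\n W_n|^p\le A|\n z|^p.$$
Lemma \ref{MP}(b) gives $z\le0$. Let $n\to\infty$ and then $\lambda\to1$.
\end{proof}

\subsection{The critical case $p=p_*$ with $L^1$ data}
Here the drift $b$ is only controlled in $L^{N/(2s-1)}$, which is not enough to bound $\rho$. The next lemma shows that the sign of $u$ makes up for this. Notice that the equation, the norm $\|\n u\|_p$ and the function $\Gamma$ are all invariant under $u\mapsto r^{N-2s}u(r\,\cdot)$.

\begin{lemma}\label{crit}
Let $p=p_*$. For every $\e>0$ there is $\eta>0$ with the following property. Let $u\in L^\infty(\R^N)\cap C^2(B_3)$ be nonnegative, with $Lu+|\n u|^p\ge0$ in $B_3$ and $\|u\|_{W^{1,p}(B_2)}\le\eta$. Let $0\le\rho\le1$ satisfy $P_t*\rho(0)\ge\frac34$ for $0<t\le1$. Then
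$$\int_{B_1}\rho\,|\n u|^{p-2}\n u\cdot\n\Gamma\ge-\e.$$
\end{lemma}

\begin{proof}
Let $\theta=p-1\in(0,1)$. Fix $\Lambda>1$ such that $P_1$ has mass at least $\frac12$ in $\{\Lambda^{-1/2}<|x|<\Lambda^{1/2}\}$. Let $A_j=\{\Lambda^{-j-1}\le|x|<\Lambda^{-j}\}$ for $j\in\mathbb Z$. The hypothesis on $\rho$ gives $\fint_{A_j}\rho\ge c$ for all $j\ge0$.

\textbf{Step 1: truncation.} Let $\chi\in C_c^\infty(B_2)$, with $0\le\chi\le1$ and $\chi=1$ on $B_{3/2}$. Then $L(\chi\Gamma)$ is the Dirac mass plus a smooth integrable function $\ell$, which is nonnegative in $B_1$. For a small $\tau>0$ put $z=\min(u,\tau\chi\Gamma)$. This function is Lipschitz, has compact support and equals $u$ near $0$. By Kato's inequality, $\mu=Lz$ satisfies
$$\mu\ge-|\n u|^p\one_{\{u<\tau\chi\Gamma\}}+\tau\ell\,\one_{\{u\ge\tau\chi\Gamma\}}.$$
Assume $\eta^p\le\tau$. Using Lemma \ref{GN}(i), we have
\begin{equation}\label{c1}
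\|\mu\|\le C\tau,\qquad z=\Gamma*\mu,\qquad\mu\ge-|\n z|^p\ \text{ in }B_1.
\end{equation}

\textbf{Step 2: estimates on one annulus.} Define
$$\|w\|_*=\|w\|_{L^p(B_4)}+\|\n w\|_{L^1(B_4)}+\int_{\R^N}|w|(1+|x|)^{-N-2s}dx.$$
Since $p<\frac N{N-2s}$ and $2s>1$, there is $\kappa>0$ with $\|\Gamma(\cdot-y)-\one_{\{|y|<1\}}\Gamma\|_*\le C\min(|y|,|y|^{-1})^\kappa$. Put
$$y_j=\mu(B_{\Lambda^{-j}}),\quad a_j=|\mu|(A_j),\quad\tilde a_j=\sum_{i\in\mathbb Z}\Lambda^{-\kappa|i-j|}a_i,\quad U_j=|y_j|+\tilde a_j.$$
Let $z_j(x)=\Lambda^{-j(N-2s)}z(\Lambda^{-j}x)$, and define $u_j$ in the same way. Integration against $\mu$ gives
\begin{equation}\label{c2}
\|z_j-y_j\Gamma\|_*\le C\tilde a_j,\qquad\text{and hence}\qquad(y_j)_-\le C\tilde a_j,
\end{equation}
because $z_j\ge0$.

Let $\zeta\in C_c^\infty(B_2\setminus\{0\})$ equal $1$ on $A_0$. The product formula for $L$ gives $\|L(\zeta w)-\zeta Lw\|_1\le C\|w\|_*$. Thus $\|L(\zeta z_j)\|\le CU_j$, while $\|\zeta z_j\|_\infty\le C\tau$. By \eqref{gn2},
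\begin{equation}\label{c3}
n_j:=\int_{A_j}|\n z|^p\le C\tau^\theta U_j.
\end{equation}

Let $j\ge0$. The map $\xi\mapsto|\xi|^{p-2}\xi$ is $\theta$-H\"older continuous. So \eqref{c2} and the lower bound on $\fint_{A_j}\rho$ yield
$$\int_{A_j}\rho|\n z|^{p-2}\n z\cdot\n\Gamma\ge2c(y_j)_+^\theta-C\tilde a_j^\theta\ge2cU_j^\theta-C\tilde a_j^\theta.$$
In $A_0$, the functions $z_j$ and $u_j$ differ only on $E=\{u_j>\tau\Gamma\}\cap A_0$. By \eqref{c2}, $|E|^{1/p}\le C\min(1,U_j/\tau)\le C(U_j/\tau)^\theta$. Also $|\n z|\le|\n u|+Cu/|x|$ in $B_1$, so Hardy's inequality gives $\|\n z\|_{L^p(B_1)}\le C\eta$. By H\"older's inequality, replacing $z$ by $u$ in the last integral costs at most $C(\eta/\tau)^\theta U_j^\theta$. If $\eta/\tau$ is small, we conclude that
\begin{equation}\label{c4}
\int_{A_j}\rho|\n u|^{p-2}\n u\cdot\n\Gamma\ge cU_j^\theta-C\tilde a_j^\theta.
\end{equation}

\textbf{Step 3: summation.} The sum $S=\sum_{j\ge0}U_j^\theta$ is finite, since $\mu$ has a bounded density near $0$. By \eqref{c1}, for $j\ge0$,
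$$a_j\le y_j-y_{j+1}+2n_j,\qquad(y_{j+1}-y_j)_+\le2n_j.$$
Let $\Psi(y)=|y|^\theta\operatorname{sign}y$. For each $\lambda>0$ there is $C_\lambda$ such that
$$|y-y'|^\theta\le\lambda|y|^\theta+C_\lambda\big[\Psi(y)-\Psi(y')+3(y'-y)_+^\theta\big]\qquad(y,y'\in\R).$$
Indeed, if $y>y'$ we normalize $y-y'=1$, and only a bounded range of $y$ has to be considered. If $y<y'$ we use $\Psi(y')-\Psi(y)\le2(y'-y)^\theta$.

Apply this to $y_j,y_{j+1}$ and sum. The terms with $\Psi$ telescope, so \eqref{c1} and \eqref{c3} give
$$\sum_{j\ge0}\tilde a_j^\theta\le C\sum_{j\ge0}a_j^\theta+C\tau^\theta\le(C\lambda+C_\lambda\tau^{\theta^2})S+C_\lambda\tau^\theta.$$
Now sum \eqref{c4}, and choose $\lambda$, then $\tau$, then $\eta$ small.
\end{proof}

\begin{theorem}\label{Uc}
Let $p=p_*$ and $0\le f\in L^1(\Omega)$. Then \eqref{P} has exactly one nonnegative solution.
\end{theorem}

\begin{proof}
By Proposition \ref{ex} and a diagonal argument, there are $0\le f_n\in C_c^\infty(\Omega)$, with $f_n\to f$ in $L^1$, whose nonnegative solutions $u_n$ tend to $\underline u$ in $W^{1,p}_0$. Each $u_n$ is bounded, and it belongs to $C^2(\Omega)$ by Proposition \ref{smooth}. By \eqref{gn2}, $\n u_n$ and $\n\varphi$ lie in $L^r$ for all $r<2s$. Since $p'=\frac N{2s-1}$, Lemma \ref{adj} applies to $u_n$ and gives $b_n$ and $\rho_n$. For any nonnegative solution $v$, convexity and \eqref{ad1} give
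$$\int(v-u_n)\le\int\rho_n(f-f_n).$$
As $v\ge\underline u$, it is enough to show that $M_n=\|\rho_n\|_\infty$ is bounded.

Assume $M_n\ge1$ and let $\rho=\rho_n/M_n$. Take as origin a Lebesgue point with $\rho(0)>\frac9{10}$. Fix a small $R_0>0$. Below, $o(1)$ denotes quantities which tend to $0$ with $R_0$, uniformly in $n$. Let $T=R^{2s}$ be the largest number in $(0,R_0^{2s}]$ such that $P_t*\rho(0)\ge\frac34$ for $0<t\le T$. Then $P_T*\one_\Omega(0)\ge\frac34$. By the exterior ball condition, $B_{3cR}\subset\Omega$ for a fixed $c\in(0,1)$, provided $R_0$ is small.

Use Lemma \ref{adj} with $w=\int_\e^TP_t\,dt=\Gamma*(P_\e-P_T)$ and let $\e\to0$. With $\Gamma_T=\int_0^TP_t\,dt$, we find
$$P_T*\rho(0)\ge\rho(0)-T+\int\rho\,b_n\cdot\n\Gamma_T.$$
By scaling, $\n\Gamma_T-\one_{B_{cR}}\n\Gamma=R^{-N/p}F(\cdot/R)$ for a fixed $F\in L^p(\R^N)$. The functions $|b_n|^{p'}$ are equi-integrable, so this difference contributes $o(1)$. Since $u_n$ converges in $W^{1,p}$ and in $L^{Np/(N-p)}$, the function $(cR)^{N-2s}u_n(cR\,\cdot)$ has norm $o(1)$ in $W^{1,p}(B_2)$. Lemma \ref{crit} then gives $\int_{B_{cR}}\rho\,b_n\cdot\n\Gamma\ge-o(1)$.

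Hence $P_T*\rho(0)>\frac34$ for a suitable $R_0$ independent of $n$, and this forces $R=R_0$. By \eqref{ad2},
$$\tfrac34M_n\le CR_0^{-N}\|\rho_n\|_1\le CR_0^{-N}(1+M_n^{1/p}).$$
So $M_n$ is bounded.
\end{proof}

\section{Non uniqueness results}\label{S4}

The two theorems of this section give the ``only if'' parts of Theorems \ref{A} and \ref{B}.

\subsection{The case $p_*<p<2s$ with a singular datum}

\begin{theorem}\label{walls}
Let $s<1$, $p_*<p<2s$ and $1\le m<m_*$. There is $0\le f\in L^m(\Omega)$, continuous except at one point, for which \eqref{P} has two different nonnegative solutions.
\end{theorem}

\begin{proof}
Assume $0\in\Omega$. The number $\beta=\frac{2s-p}{p-1}>0$ satisfies $(\beta+1)p=\beta+2s=N/m_*$. Choose $\alpha>\beta$ close to $\beta$, then $\tau>0$ small and $\gamma=\alpha+\tau/2$, so that
\begin{equation}\label{par}
\gamma+2s+2\tau<(\alpha+1)p<(\gamma+1+\tau)p<N/m.
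\end{equation}
We write $t=-\log|x|$. We construct a subsolution of size $|x|^{-\gamma}$, and a nonnegative supersolution which is of size $|x|^{-\alpha}$ on a sequence of shells.

\textbf{Step 1: two step functions.} Let $S_\gamma=e^{\gamma\lfloor t\rfloor}$ and $S_\alpha=e^{\alpha\lfloor t\rfloor}$. Both equal $1$ in the annulus $\{0<t<1\}$. There
$$LS_\gamma(x)=c\int_{\R^N}\frac{1-S_\gamma(y)}{|x-y|^{N+2s}}dy$$
is a continuous function of $t$. It tends to $+\infty$ as $t\downarrow0$ and to $-\infty$ as $t\uparrow1$. Let $t_1$ be its last zero. By concavity, $1-S_\alpha\ge\frac\alpha\gamma(1-S_\gamma)$, with strict inequality where $S_\gamma\ne1$. Hence $LS_\alpha>0$ at $t_1$. So there is a nondegenerate compact interval $I\subset(t_1,1)$ such that
\begin{equation}\label{sign}
LS_\gamma<0<LS_\alpha\qquad\text{for }t\in I.
\end{equation}

\textbf{Step 2: the subsolution and the datum.} Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $w_j=e^{-\tau j}$, $c_j=e^{\gamma j}-e^{\gamma(j-1)}$ and $d_j=e^{\alpha j}-e^{\alpha(j-1)}$. Take $j_0\ge1$ so large that $B_{e^{1-j_0}}\Subset\Omega$ and $I\subset(w_{j_0},1-w_{j_0})$. Define
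$$v=\sum_{j\ge j_0}c_j\Theta\Big(1+\frac{t-j}{w_j}\Big),\qquad z_1=v-\sum_{j\ge j_0}(c_j-d_j)\Theta\Big(\frac{t-j}{w_j}\Big).$$
Outside the layers $\{|t-j|\le w_j\}$, these functions equal $(S_\gamma-e^{\gamma(j_0-1)})_+$ and $(S_\alpha-e^{\alpha(j_0-1)})_+$ respectively. We have $0\le z_1\le v\le C|x|^{-\gamma}$, and their derivatives of order $k$ are $O(|x|^{-\gamma-k(1+\tau)})$. Splitting the integral defining $L$ at $|y-x|=|x|/2$, we get
\begin{equation}\label{Lv}
|Lv|+|Lz_1|\le C|x|^{-\gamma-2s-2\tau}\quad\text{in }\Omega\setminus\{0\}.
\end{equation}
The $j$-th term $v_j$ of $v$ is in $C_c^\infty(\Omega)$, and $\|Lv_j\|_1\le Ce^{(\gamma+2s+2\tau-N)j}$. By \eqref{par}, $v\in\X\cap W^{1,p}_0(\Omega)$, and
$$f:=(Lv+|\n v|^p)_+\le C|x|^{-(\gamma+1+\tau)p}$$
belongs to $L^m(\Omega)$. As $v$ is a subsolution, $\overline u\ge v$.

\textbf{Step 3: the supersolution.} Fix $t_0$ in the interior of $I$. Let $Y>0$ be continuous on $\R$ and smooth on $[0,1]$, with
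$$Y(t+1)=e^\alpha Y(t),\qquad Y'<0\text{ on }[0,t_0),\qquad Y'>0\text{ on }(t_0,1].$$
The function $z_2=Y(t)$ is comparable to $|x|^{-\alpha}$, and it has concave corners on the spheres $\{t\in\mathbb Z\}$. It is locally semiconcave away from $0$. By scaling, $Lz_2\ge-C|x|^{-\alpha-2s}$ for $t\notin\mathbb Z$. We claim that for small $\e>0$ there is $r_1>0$ such that $z=z_1+\e z_2$ satisfies
\begin{equation}\label{super}
Lz+|\n z|^p>f\qquad\text{for }0<|x|<r_1,\ t\notin\mathbb Z.
\end{equation}

Consider first the shells $\{t\in j+I\}$. As $j\to\infty$,
$$e^{-\gamma j}v(e^{-j}\cdot)\to S_\gamma,\qquad e^{-\alpha j}z_1(e^{-j}\cdot)\to S_\alpha\qquad\text{in }L^1\big((1+|x|)^{-N-2s}dx\big).$$
Indeed, in the second limit the $i$-th layer contributes at most
$$Ce^{-\tau i/2}e^{\alpha(i-j)}\min(e^{-N(i-j)},e^{2s(i-j)}),$$
and the sum over $i\ge j_0$ tends to $0$. The first limit is similar. The rescaled functions are constant on a fixed neighborhood of $\{t\in I\}$, so their fractional Laplacians converge uniformly on $\{t\in I\}$. By \eqref{sign}, for large $j$ we have $Lv<0$ and $Lz_1\ge c|x|^{-\alpha-2s}$ on $\{t\in j+I\}$. There $\n v=0$, so $f=0$. Fixing $\e$ small, we obtain $Lz>0=f$ on these shells.

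Outside the shells, $|\n z_2|\ge c|x|^{-\alpha-1}$. For $j-w_j\le t<j$ we have $\partial_tz_1=\partial_tv\ge0$ and $Y'>0$. For $j<t\le j+w_j$ we have $\partial_tv=0$, $\partial_tz_1\le0$ and $Y'<0$. Elsewhere $\partial_tv=\partial_tz_1=0$. In all cases $|\n z|\ge|\n v|+\e|\n z_2|$. Thus, by \eqref{Lv},
$$Lz+|\n z|^p-f\ge c\e^p|x|^{-(\alpha+1)p}-C|x|^{-\gamma-2s-2\tau}.$$
By \eqref{par} this is positive near $0$, and \eqref{super} follows.

\textbf{Step 4: a second solution.} The bound on $f$ gives $\G f\le M$ outside $B_{r_1}$, for some $M>0$. Take $f_n\in C_c^\infty(\Omega)$ with $0\le f_n\le f$ and $f_n\to f$ in $L^1$. The corresponding solutions $0\le u_n\le\G f_n$ lie in $C(\R^N)\cap C^2(\Omega)$ by Proposition \ref{smooth}.

Suppose that $\sup(u_n-z)>M$. Since $z\ge0$ and $z\to\infty$ at $0$, the supremum is attained at some $x_0\in B_{r_1}\setminus\{0\}$. A concave corner cannot be touched from below by a $C^1$ function, so $t(x_0)\notin\mathbb Z$. At $x_0$ we have $\n u_n=\n z$ and $Lu_n\ge Lz$. By \eqref{super}, $f_n(x_0)>f(x_0)$, a contradiction.

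Hence $u_n\le z+M$, and Proposition \ref{ex}(i) gives a solution with $0\le u\le z+M$. On the shell $\{t\in j+I\}$, with $j$ large, $u\le Ce^{\alpha j}<v\le\overline u$.
\end{proof}

\subsection{The case $p\ge2s$ with smooth data}

\begin{theorem}\label{cantor}
Assume that $s<1$ and $p\ge2s$, or that $s=1$ and $p>2$. For every $f\in C^\infty(\overline\Omega)$ with $f\gneqq0$, problem \eqref{P} has uncountably many bounded nonnegative solutions.
\end{theorem}

\begin{proof}
We first find a Cantor set $K$ with
$$C_{2s-1,p'}(K)=0<C_{s,2}(K).$$
Let the $k$-th generation of $K$ consist of $2^{kN}$ cubes of side $l_k$. By \cite[Theorem 5.3.2]{AH}, for $\alpha r<N$ we have $C_{\alpha,r}(K)>0$ if and only if $\sum_k(2^{-kN}l_k^{\alpha r-N})^{r'-1}<\infty$.

If $s<1$, take $l_k^{N-2s}=2^{-kN}k^{1/(2s-1)}$ for large $k$. The series for $C_{s,2}$ is $\sum k^{-1/(2s-1)}$, which converges. The series for $C_{2s-1,p'}$ is $\sum k^{-1}$ if $p=2s$, and its terms are unbounded if $p>2s$. If $s=1$ and $p>2$, take a self-similar Cantor set whose dimension lies strictly between $N-2$ and $N-p'$.

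After a similarity, $K\subset\Omega$, and $\Omega\setminus K$ is connected. Let $u_K\le w$ be given by Proposition \ref{smooth}. By the strong maximum principle, $u_K>0$ in $\Omega\setminus K$. Take $\psi_n\in C_c^\infty(\Omega\setminus K)$ with $\psi_n\to w$ in $H^s$. If $w\ge c>0$ a.e.\ near $K$, the functions $(w-\psi_n)/c$ would show that $C_{s,2}(K)=0$. So the essential lower limit of $u_K$ vanishes at some point $x_K\in K$.

Apply this to the translates $K+h$, with $|h|$ small. If $u_{K+h'}=u_{K+h}$, then $x_{K+h}\in K+h'$. For fixed $h$, this confines $h'$ to a Lebesgue null set. Hence uncountably many of these solutions are distinct.
\end{proof}

\section{Uniqueness in the local case}\label{S5}

In this section $s=1$. Then $\varphi$ is smooth in $\overline\Omega$ and comparable to $\delta$. We set $d\omega=\varphi\,dx$ and $D_r(x)=\Omega\cap B_r(x)$ for $x\in\overline\Omega$. Notice that $\omega(D_r(x))\simeq r^N(r+\delta(x))$ for $r\le\operatorname{diam}\Omega$.

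Instead of bounding the adjoint solution $\rho$, we estimate the logarithmic gradient of $1+\rho/\varphi$ up to the boundary. For invariant densities on $\R^N$, the $L^2$ estimate of the logarithmic gradient by the drift is due to Bogachev and R\"ockner \cite{BR}; see \cite{BPS} for a discussion of other exponents. Our proof is a level set argument in the spirit of Caffarelli and Peral \cite{CP}.

\subsection{A weighted estimate for the adjoint equation}
For a bounded vector field $F$ let
$$\mathcal PF(x)=-\frac1{\varphi(x)}\int_\Omega\n_yG(x,y)\cdot F(y)\,d\omega(y),\qquad\text{so that}\qquad-\Delta(\varphi\,\mathcal PF)=\dv(\varphi F).$$

\begin{lemma}\label{lin}
There is $r_0>0$ such that the following hold for $r\le r_0$, $x_0\in\overline\Omega$ and $D_r=D_r(x_0)$.

(i) If $F$ vanishes outside $D_{4r}$, then $\|\mathcal PF\|_{L^a(D_{4r},\omega)}\le Cr\|F\|_{L^a(\omega)}$ for $1\le a\le\infty$.

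(ii) With respect to $\omega$, the operator $\n\mathcal P$ is of weak type $(1,1)$ and bounded in $L^a$ for $1<a<\infty$.

(iii) If $\varphi h$ is continuous in $\overline\Omega$, vanishes on $\partial\Omega$, and $-\Delta(\varphi h)=2$ in $D_{4r}$, then
$$\sup_{D_{2r}}(|h|+r|\n h|)\le C\Big(\inf_{D_{2r}}h_++\fint_{D_{4r}}h_-\,d\omega+r\Big).$$
\end{lemma}

\begin{proof}
We start from the classical bound $|\n_yG|\le C|x-y|^{1-N}$. Away from $y$, the function $\n_yG(\cdot,y)$ is harmonic and vanishes on $\partial\Omega$. So the Schauder estimates give
$$\frac{|\n_yG|}{\varphi(x)}\le\frac{C|x-y|^{1-N}}{|x-y|+\delta(x)},\qquad\text{and}\qquad\Big|\n_x\frac{\n_yG}{\varphi(x)}\Big|\le\frac C{|x-y|^{N+1}}\ \text{ if }|x-y|\ge\frac{\delta(x)}{10}.$$
The first two bounds prove (i) for $a=1$ and $a=\infty$, and interpolation gives the other cases.

(ii) Cover $\Omega$ by Whitney balls $Q$, with centers $x_Q$ and radii $r_Q=\delta(x_Q)/8$, such that the balls $2Q$ have bounded overlap. For $x\in Q$ and $y\in2Q$, split $G$ into the Newtonian kernel and its regular part. As $\varphi\simeq r_Q$ on $2Q$, the Newtonian part is handled by the classical Calder\'on--Zygmund theorem and Young's inequality. The regular part and the points $y\notin2Q$ contribute at most $C\int k(x,y)|F(y)|\,d\omega(y)$, where
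$$k(x,y)=(|x-y|+\delta(x)+\delta(y))^{-N-1}.$$
For $0<\lambda<2$ we have $\int k(x,y)\delta(y)^{-\lambda}d\omega(y)\le C\delta(x)^{-\lambda}$. By Schur's test, $k$ defines a bounded operator in $L^a(\omega)$ for $1<a<\infty$. If $|x-y|\ge4|y-y'|$, then $\varphi(x)|k(x,y)-k(x,y')|\le C|y-y'||x-y|^{-N-1}$. This gives H\"ormander's condition for the doubling measure $\omega$, and hence the weak type $(1,1)$ \cite{CW}.

(iii) Let $\lambda=\fint_{D_{4r}}h_-\,d\omega+r$. The function $U_0=2\G\one_{D_{4r}}$ satisfies $|\n U_0|\le Cr$, so $0\le U_0\le Cr\varphi$. The function $U=\varphi h-U_0$ is harmonic in $D_{4r}$, and $U_-$ is subharmonic in $B_{4r}(x_0)$. Hence $U_-\le C\lambda(r+\delta(x_0))$ in $D_{3r}$. Let $U_1$ be harmonic in $D_{3r}$ with boundary values $U_-$. A barrier gives $0\le U_1\le C\lambda\varphi$ in $D_{5r/2}$.

Since $U+U_1\ge0$, the interior and boundary Harnack inequalities and Hopf's lemma show that $(U+U_1)/\varphi$ has comparable supremum and infimum in $D_{5r/2}$. This bounds $|h|$ there. The bound on $r|\n h|$ follows from the $C^2$ Schauder estimate for $\varphi h$.
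\end{proof}

\begin{proposition}\label{log}
Let $1<q<\infty$ and let $B$ be a bounded vector field. Let $\sigma\ge1$ be such that $\varphi\sigma\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$ and $-\Delta(\varphi\sigma)=2+\dv(\varphi\sigma B)$ in $\Omega$. Then, with $d\nu=\sigma\,d\omega$,
$$\int_\Omega|\n\log\sigma|^q\,d\nu\le C(\Omega,q)\int_\Omega(1+|B|^q)\,d\nu.$$
\end{proposition}

\begin{proof}
Let $a=q+1$ and $\Phi(t)=\min(t,t^a)$. It suffices to find constants $K,C,r_0$ such that
\begin{equation}\label{level}
\nu(\{r|\n\sigma|>K\sigma\})\le C\int\Phi(r|B|)\,d\nu\qquad\text{for }0<r\le r_0.
\end{equation}
The result then follows on multiplying by $r^{-q-1}$ and integrating over $(0,r_0)$. Fix $r$ and set
$$m(x)=\nu(D_r(x)),\quad\ell(x)=r\int_{D_{4r}(x)}|B|\,d\nu,\quad E(x)=\int e^{-|x-y|/r}\Phi(r|B(y)|)\,d\nu(y).$$
Since $t\le\e+C_\e\Phi(t)$, for every $\e>0$ we have
\begin{equation}\label{ell}
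\ell(x)\le\e\,\nu(D_{4r}(x))+C_\e E(x).
\end{equation}

\textbf{Step 1: doubling.} Write $\sigma=h+g$ with $g=\mathcal P(\sigma B\one_{D_{4r}(x)})$. By Lemma \ref{lin}(i), $\int_{D_{4r}(x)}|g|\,d\omega\le C\ell(x)$. As $h_-\le|g|$ and $\sigma\ge1$, Lemma \ref{lin}(iii) gives
\begin{equation}\label{har}
\sup_{D_{2r}(x)}(|h|+r|\n h|)\le C\frac{m(x)+\ell(x)}{\omega(D_r(x))},\qquad\nu(D_{2r}(x))\le C_0(m(x)+\ell(x)).
\end{equation}
We claim that
\begin{equation}\label{dbl}
\nu(D_{6r}(x))\le C(m(x)+E(x)).
\end{equation}
Let $d$ be the geodesic distance in $\overline\Omega$, which is comparable to the Euclidean one. For $\Lambda\ge1$ let $A=\max_ye^{-\Lambda d(x,y)/r}m(y)$. By covering, $\nu(D_{6r}(y'))\le C_\Lambda Ae^{\Lambda d(x,y')/r}$ for every $y'\in\overline\Omega$.

Let $y$ be a maximum point, and let $y'$ lie on a shortest path from $y$ to $x$, with $d(y,y')=\min(r,d(x,y))$. Then $D_r(y)\subset D_{2r}(y')$. Using \eqref{ell} and \eqref{har} at $y'$, we obtain
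$$A\le C_0\big(m(x)+e^{-\Lambda}A+\e C_\Lambda A+C_\e E(x)\big).$$
Choosing $\Lambda$ large and then $\e$ small proves \eqref{dbl}.

\textbf{Step 2: the bad set.} Let $\{x_i\}$ be a maximal $r$-separated subset of $\overline\Omega$. An index $i$ refers to the point $x_i$. We write $D^i=D_r(x_i)$, $4D^i=D_{4r}(x_i)$ and $\sigma_i=m_i/\omega(D^i)\ge1$. Call $i$ \emph{good} if $E_i\le\eta m_i$. By \eqref{ell} and \eqref{dbl}, the ratio $\ell_i/m_i$ is then as small as we wish if $\eta$ is small. In particular $\fint_{D^i}h_i\,d\omega\ge\sigma_i/2$. We fix $\eta$ and $r_0$ so small that Lemma \ref{lin}(iii) and \eqref{har} give, for good $i$,
$$2c\sigma_i\le h_i\le C\sigma_i,\qquad r|\n h_i|\le C\sigma_i\qquad\text{in }D^i.$$
Let $\mathcal B_i=D^i\cap\{|g_i|+r|\n g_i|>c\sigma_i\}$ if $i$ is good, and $\mathcal B_i=D^i$ otherwise. Let $\mathcal B=\bigcup_i\mathcal B_i$. Outside $\mathcal B$ we have $r|\n\sigma|\le K\sigma$. Moreover, for good $i$,
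\begin{equation}\label{off}
\sigma\le C\sigma_i\quad\text{in }4D^i\setminus\mathcal B.
\end{equation}
Indeed, such a point lies in some $D^j\subset D_{6r}(x_i)$ with $j$ good. There $\sigma\le C\sigma_j$, and $\sigma_j\le C\sigma_i$ by \eqref{dbl}.

\textbf{Step 3: the measure of the bad set.} We show that, for all $i$ and all $\e>0$,
\begin{equation}\label{bad}
\nu(\mathcal B_i)\le C\e\,\nu(\mathcal B\cap4D^i)+C_\e E_i.
\end{equation}
This is clear if $i$ is not good. If $i$ is good, split $\sigma B\one_{4D^i}=F'+F''$, where $F'$ is the restriction to $\{r|B|\le1\}\setminus\mathcal B$. By \eqref{off} and the inequality $t\le\e+C_\e\Phi(t)$,
$$\sigma_i^{1-a}\int|rF'|^a\,d\omega\le CE_i,\qquad\int r|F''|\,d\omega\le\e\,\nu(\mathcal B\cap4D^i)+C_\e E_i.$$
By Lemma \ref{lin}(i), (ii) and Chebyshev's inequality, $\sigma_i\omega(\mathcal B_i)$ is bounded by the right side of \eqref{bad}. In $D^i$ we have $\sigma\le C\sigma_i+\sigma_i^{1-a}|\mathcal PF'|^a+|\mathcal PF''|$. Integrating over $\mathcal B_i$ and using Lemma \ref{lin}(i) again, we get \eqref{bad}.

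Finally, sum over $i$. The sets $4D^i$ have bounded overlap, and $\sum_iE_i\le C\int\Phi(r|B|)\,d\nu$. For small $\e$ the term $\nu(\mathcal B)$ is absorbed, and \eqref{level} follows.
\end{proof}

\subsection{The boundary term}
The function $\sigma\n v\cdot\n\varphi$, which appears when we test with $\varphi\sigma$, need not be integrable. The next lemma separates a part which has a sign.

\begin{lemma}\label{bdry}
Let $p<2$ and $q=p'$. Let $\sigma\ge1$ satisfy $\sigma^{1/q}\in W^{1,q}_{loc}(\Omega)$ and $\mathcal E=\int(1+|\n\log\sigma|^q)\sigma\,d\omega<\infty$. Then $\int_\Omega|\n\sigma|\,dx\le C\mathcal E$. Moreover, there are measurable functions $\tilde\sigma\ge1$ and $R\in L^q(\sigma\,d\omega)$ with the following properties.

(a) $|T_k\sigma-T_k\tilde\sigma|\le R\,\varphi\,T_k\sigma$ for $1\le k\le\infty$.

(b) $\int_\Omega\Psi(\tilde\sigma)\n w\cdot\n\varphi\ge0$ whenever $0\le w\in W^{1,1}_0(\Omega)$ and $\Psi\ge0$ is bounded and continuous, with $\Psi(1)=0$.
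\end{lemma}

\begin{proof}
The flow of $\n\varphi/|\n\varphi|^2$ gives coordinates $(y,t)\in\partial\Omega\times(0,t_0)$ in a collar of $\partial\Omega$, with $t=\varphi$. In these coordinates $\n w\cdot\n\varphi\,dx=A\,\partial_tw\,dt\,dy$ with $A>0$. Also $\partial_tA<0$, because $\Delta\varphi<0$.

Let $\phi=\sigma^{1/q}$ and $E(y)=\int_0^{t_0}(|\partial_t\phi|^q+\phi^q)\,t\,dt$, so that $\int E\,dy\le C\mathcal E$. Since $q>2$, for a.e.\ $y$ the limit $\phi_0=\phi(y,0)$ exists. H\"older's and Hardy's inequalities give
\begin{equation}\label{hardy}
|\phi-\phi_0|^q\le CEt^{q-2},\qquad\phi^q\le CE,\qquad\int_0^{t_0}|\phi-\phi_0|^qt^{1-q}dt\le CE.
\end{equation}
The second bound and $p<2$ yield $\int_\Omega\sigma\varphi^{1-p}\le C\mathcal E$. By H\"older's inequality, $\int_\Omega|\n\sigma|\le C\mathcal E$.

Let $h(y)\le t_0$ be the largest number such that $|\phi-\phi_0|\le\phi_0/2$ for $t<h(y)$. On $\{t<h(y)\}$ put $\tilde\sigma=\phi_0^q$ and $R=C|\phi-\phi_0|/(t\phi)$. In the rest of $\Omega$ put $\tilde\sigma=1$ and $R=1/\varphi$. Then (a) holds. If $h(y)<t_0$, \eqref{hardy} gives $\phi_0^qh^{2-q}\le CE$, and hence $\int_h^{t_0}\phi^qt^{1-q}dt\le CE$. Together with \eqref{hardy}, this shows that $R\in L^q(\sigma\,d\omega)$. Finally, (b) follows from
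$$\int_0^hA\,\partial_tw\,dt=(Aw)(y,h)-\int_0^hw\,\partial_tA\,dt\ge0.\qedhere$$
\end{proof}

\subsection{Uniqueness for $p\le2$ with $L^1$ data}

\begin{theorem}\label{U1}
Let $s=1$, $p\le2$ and $0\le f\in L^1(\Omega)$. Then \eqref{P} has at most one nonnegative solution.
\end{theorem}

\begin{proof}
The case $p=2$ is classical. The function $w=1-e^{-u}\in H^1_0\cap L^\infty$ solves $-\Delta w+fw=f$, and this determines it. So let $p<2$, $q=p'$, and let $v\ge0$ be a solution. As $v\ge\underline u$, it suffices to prove that $\int v\le\int\underline u$.

\textbf{Step 1: a limit of adjoint solutions.} Let $u_n$ be the nonnegative solution with datum $T_nf$. It belongs to $W^{2,r}(\Omega)$ for all $r<\infty$. Indeed, a solution with this regularity exists by the Leray--Schauder theorem, thanks to the bounds $0\le u\le\G T_nf$ and $\|\n u\|_{2r}^2\le C\|u\|_\infty\|u\|_{W^{2,r}}$ and to $p<2$.

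Let $b_n$ and $\rho_n$ be given by Lemma \ref{adj}. Since $b_n$ is H\"older continuous, $\rho_n\in C^1(\overline\Omega)$, $\rho_n=0$ on $\partial\Omega$, and
\begin{equation}\label{J}
-\dv J_n=1,\qquad\text{where }J_n=\n\rho_n+\rho_nb_n.
\end{equation}
By \eqref{ad2}, $\int\rho_n(1+|b_n|^q)\le C$. Apply Proposition \ref{log} with $\sigma_n=1+\rho_n/\varphi$ and $B=\rho_nb_n/(\varphi\sigma_n)$. It gives $\int(1+|\n\log\sigma_n|^q)\sigma_n\,d\omega\le C$. Now $J_n=\varphi\n\sigma_n+(\sigma_n-1)\n\varphi+\rho_nb_n$. Using $q>2$ and the first assertion of Lemma \ref{bdry}, we deduce that
\begin{equation}\label{ent}
\int|\n\log\sigma_n||J_n|\le C.
\end{equation}

Along a subsequence, $\sigma_n^{1/q}\to\sigma^{1/q}$ weakly in $W^{1,q}_{loc}$ and a.e., and $b_n\to b=p|\n\underline u|^{p-2}\n\underline u$ a.e. The limit $\sigma$ satisfies the hypotheses of Lemma \ref{bdry}, which provides $\tilde\sigma$ and $R$. Let $\rho=\varphi(\sigma-1)$ and $J=\n\rho+\rho b$. By \eqref{ad2} and Fatou's lemma,
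\begin{equation}\label{cost}
\int\rho\big(f+(p-1)|\n\underline u|^p\big)\le\int\underline u.
\end{equation}
Enlarging $R$ within $L^q(\sigma\,d\omega)$, we may assume that $\varphi|\n\sigma|+\rho|b|\le R\varphi\sigma$.

\textbf{Step 2: testing the equation of $v$.} The function $\rho^k=\varphi(T_k\sigma-1)$ lies in $W^{1,q}_0\cap L^\infty$. Using it as a test function, we get
$$\beta_k+\int X_k\cdot\n v+\int\rho^k|\n v|^p=\int\rho^kf,$$
where
$$\beta_k=\int(T_k\tilde\sigma-1)\n v\cdot\n\varphi,\qquad X_k=\varphi\n T_k\sigma+(T_k\sigma-T_k\tilde\sigma)\n\varphi.$$
By Lemma \ref{bdry}, $\beta_k$ is nonnegative and nondecreasing in $k$, and $|X_k|\le CR(\rho^k+\varphi)$. By Young's inequality and \eqref{cost}, $\beta_k+\int\rho^k|\n v|^p$ is bounded. Hence $\n v\in L^p(\sigma\,d\omega)$, and $R\varphi\sigma|\n v|$ is integrable. Letting $k\to\infty$, we obtain
\begin{equation}\label{t1}
\beta_\infty+\int X_\infty\cdot\n v=\int\rho\,(f-|\n v|^p),
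\end{equation}
where $\beta_\infty=\lim\beta_k$ and $X_\infty=\varphi\n\sigma+(\sigma-\tilde\sigma)\n\varphi$.

\textbf{Step 3: testing the adjoint equation.} For $k\ge3$ let $\chi_k(t)=(1-\log t/\log k)_+$. Test \eqref{J} with $\chi_k(\sigma_n)T_jv\in W^{1,1}_0(\Omega)$. By \eqref{ent},
$$\int\chi_k(\sigma_n)T_jv\le\int\chi_k(\sigma_n)J_n\cdot\n T_jv+\frac{Cj}{\log k}.$$
For fixed $k$, the fields $\chi_k(\sigma_n)J_n$ are bounded in $L^q(\Omega)$ and converge weakly to $\chi_k(\sigma)J$. So the inequality holds with $\sigma$ and $J$ in place of $\sigma_n$ and $J_n$.

The function $\Psi_k(t)=(t-1)\chi_k(t)$ is $1$-Lipschitz on $[1,\infty)$, and $0\le\Psi_k(t)\le T_kt-1$. Write $\chi_k(\sigma)J=\Psi_k(\tilde\sigma)\n\varphi+Y_k$. Then $|Y_k|\le CR\varphi\sigma$, and $Y_k\to X_\infty+\rho b$ a.e. Using Lemma \ref{bdry}(b) twice,
$$\int\Psi_k(\tilde\sigma)\n T_jv\cdot\n\varphi\le\int\Psi_k(\tilde\sigma)\n v\cdot\n\varphi\le\beta_k.$$
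Let $k\to\infty$ and then $j\to\infty$. By dominated convergence and \eqref{t1},
$$\int v\le\beta_\infty+\int(X_\infty+\rho b)\cdot\n v=\int\rho\,(f+b\cdot\n v-|\n v|^p).$$
Since $b\cdot\xi-|\xi|^p\le(p-1)|\n\underline u|^p$ for all $\xi$, \eqref{cost} gives $\int v\le\int\underline u$.
\end{proof}

Theorem \ref{A} follows from the case $p<p_*$ and Theorems \ref{Um}, \ref{Uc}, \ref{walls} and \ref{cantor}. Theorem \ref{B} follows from Theorems \ref{cantor} and \ref{U1}.

\section{Some open problems}

\begin{enumerate}
\item Do Theorems \ref{Uc} and \ref{U1} remain true when $f$ is a nonnegative finite measure?
\item For $s<1$ and $p_*<p<2s$, it would be interesting to characterize the individual data for which $\underline u=\overline u$, and to describe all the solutions between $\underline u$ and $\overline u$.
\item The proof of Theorem \ref{U1} uses the smoothness of $\partial\Omega$. We do not know whether the result holds in Lipschitz domains.
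\end{enumerate}

\end{document}
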